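\documentclass{amsart}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amssymb,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mean}[1]{\langle #1\rangle}
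\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sign}{sign}

\title[Almost minimizers for the parabolic thin obstacle problem]
{A short proof of the regularity of almost minimizers for the parabolic thin obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jeon and Petrosyan proved that almost minimizers for the parabolic thin obstacle (or Signorini) problem, with zero obstacle and H\"older coefficients, are of class $H^{\si,\si/2}$ for all $\si<1$ and have H\"older continuous spatial gradients up to the thin space from each side. We give a short proof of this theorem. Both assertions come from one Campanato-type estimate. The argument uses only linear elliptic and parabolic theory, and assumes no regularity result for the Signorini problem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

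\subsection{The parabolic thin obstacle (or Signorini) problem}
Let $n\ge2$ and let $Q_1=B_1\times(-1,0]$ be the unit parabolic cylinder in $\R^n\times\R$. The \emph{thin space} $Q_1'=Q_1\cap\{x_n=0\}$ cuts it into two halves $Q_1^\pm$. A function $u\in W^{1,1}_2(Q_1)$ solves the \emph{parabolic thin obstacle} (or \emph{Signorini}) \emph{problem} with zero obstacle if
\begin{equation}\label{eq:sig}
u\ge0\ \text{ on }Q_1',\qquad \pa_tu-\Delta u\ge0\ \text{ in }Q_1,\qquad
\pa_tu-\Delta u=0\ \text{ in }Q_1\setminus(Q_1'\cap\{u=0\}).
\end{equation}
Models of heat control and of semipermeable membranes that lead to \eqref{eq:sig} can be found in \cite{DL76}.

The normal derivative of $u$ may jump across the thin space, so $\D u$ can only be regular up to $Q_1'$ from each side separately. Its H\"older continuity in this sense was proved by Caffarelli \cite{Caf79} for stationary solutions, and by Athanasopoulos \cite{Ath82}, Uraltseva \cite{Ura85}, and Arkhipova and Uraltseva \cite{AU96} in the time-dependent case. The optimal exponent $1/2$ was reached by means of monotonicity formulas in \cite{AC04} and \cite{DGPT17}, respectively; see also \cite{PZ19,BDGP20,AS24}.

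\subsection{Almost minimizers}
Almost minimizers of quadratic functionals go back to Anzellotti \cite{Anz83}. For the thin obstacle problem they were studied in \cite{JP21,JPS24} in the elliptic setting and in \cite{JP23,JP24} in the parabolic one. We recall the definition from \cite{JP23}, directly with variable coefficients.

Fix $0<\al<1$ and $M\ge1$. Let $A(z)$ be a symmetric $n\times n$ matrix such that
\[
M^{-1}|\xi|^2\le\mean{A(z)\xi,\xi}\le M|\xi|^2,\qquad |A(z)-A(w)|\le M\|z-w\|^\al
\]
for $z,w\in Q_1$ and $\xi\in\R^n$, where $\|(x,t)\|=(|x|^2+|t|)^{1/2}$. For $z_0=(x_0,t_0)\in Q_1$ put
\[
E_r(z_0)=x_0+A^{1/2}(z_0)(B_r),\qquad F_r(z_0)=E_r(z_0)\times(t_0-r^2,t_0].
\]

\begin{definition}\label{def:alm}
A function $U\in W^{1,1}_2(Q_1)$ with $U\ge0$ on $Q_1'$ is an \emph{almost minimizer for the parabolic $A$-Signorini problem} in $Q_1$ if
\begin{equation}\label{eq:alm}
\int_{F_r(z_0)}(1-Mr^\al)\mean{A\D U,\D U}+2\pa_tU\,(U-V)\le(1+Mr^\al)\int_{F_r(z_0)}\mean{A\D V,\D V}
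\end{equation}
whenever $F_r(z_0)\Subset Q_1$, $V-U\in L^2(t_0-r^2,t_0;W^{1,2}_0(E_r(z_0)))$, and $V\ge0$ on $F_r(z_0)\cap Q_1'$.
\end{definition}

The gauge $Mr^\al$ covers the gauge $r^\al$ used in \cite{JP23}.

\subsection{Main results and structure of the paper}
The following statement contains both main theorems of Jeon and Petrosyan \cite{JP23}, the first of which is the case $A\equiv I$. As in their paper, the estimates are interior ones.

\begin{maintheorem}\label{mthm}
Every almost minimizer $U$ for the parabolic $A$-Signorini problem in $Q_1$ satisfies
\begin{enumerate}
\item $U\in H^{\si,\si/2}_\loc(Q_1)$ for all $0<\si\le1$;
\item $\D U\in H^{\be,\be/2}_\loc(Q_1^\pm\cup Q_1')$ with $\be=\be(\al,n)>0$.
\end{enumerate}
More precisely, $\be=\al\g/(n+6)$, where $\g=\g(n)\in(0,1/2]$, and for every $0<R<1$
\begin{equation}\label{eq:main}
\|U\|_{H^{1+\be,(1+\be)/2}(Q_R^\pm\cup Q_R')}\le C(n,\al,M,R)\,\|U\|_{W^{1,0}_2(Q_1)}.
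\end{equation}
\end{maintheorem}

The proof in \cite{JP23}, the only one we know of, starts from the optimal regularity of solutions of \eqref{eq:sig}. That estimate is centered on the thin space and involves the $L^2$ norm of the solution itself. The authors therefore develop a separate theory of almost caloric functions, iterate a functional that contains a double integral of $|u(z)-u(w)|^2$, and distinguish cases according to the size of $u$ and to the distance from the thin space. This is done for (1), then for (2), and finally for variable coefficients.

We avoid these steps by proving an estimate for the Signorini replacement of $u$ that involves \emph{only the Dirichlet integral} of $u$ and holds for \emph{every position of the cylinder} relative to the thin space. Such an estimate comes naturally from differentiating a penalized equation. With it, the Dirichlet integral can be iterated by itself, and all centers and all coefficients are treated at once. Moreover, we approximate $U$ by affine functions, rather than $\D U$ by constants, so that (1) and (2) are obtained together.

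Several ingredients are borrowed. The comparison with a replacement, the freezing of coefficients, the Morrey-type bound with a small loss, and the use of two radii related by a power all appear in \cite{JP21,JPS24,JP23}. Derivative bounds by penalization are classical for this problem \cite{Ath82,AU96}. Petrosyan and Zeller \cite{PZ19} bounded the time derivative by viewing it as a subsolution, and such a bound is used in \cite{BDGP20} to pass to an elliptic problem at each fixed time. Our Lemma~\ref{lem:growth} is a variant of the argument of Caffarelli \cite{Caf79} (see also \cite{MS08}), which combines semiconcavity, a quadratic barrier and the Harnack inequality. We run it on the quotient $v/x_n$, as in Krylov's boundary estimate \cite{Kry83}.

\medskip
The proof occupies three sections.
\begin{itemize}
\item[-] In Section~\ref{sec:repl} we construct the replacement and bound its derivatives.
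\item[-] In Section~\ref{sec:slice} we approximate its time slices by affine functions. This section could be replaced by the known estimate used in \cite{JP23}. Doing so gives $\g=1/2$, and then $\be$ exceeds the explicit exponent found there (Remark~\ref{rem:exp}).
\item[-] In Section~\ref{sec:reg} we transfer these estimates to almost minimizers and prove Theorem~\ref{mthm}.
\end{itemize}

\subsection{Notation and preliminaries}
We write $x=(x',x_n)$, $\pa_i=\pa_{x_i}$ and $Q_r(z_0)=B_r(x_0)\times(t_0-r^2,t_0]$, and we omit the center when it is the origin. For any set $E$ we let $E'=E\cap\{x_n=0\}$ and $E^\pm=E\cap\{\pm x_n>0\}$. Centers need not lie on $\{x_n=0\}$, so $B_r'(x_0)$ may be empty. The letter $\ell$ always denotes an affine function of $x$ alone. Unless stated otherwise, $C$ depends only on $n$.

The space $W^{1,0}_2$ consists of the functions with $u,\D u\in L^2$, and $W^{1,1}_2$ of those with $\pa_tu\in L^2$ as well. For $0<\si\le1$, $H^{\si,\si/2}$ is the space of bounded functions that are $\si$-H\"older with respect to $\|\cdot\|$. A bounded function $u$ belongs to $H^{1+\be,(1+\be)/2}$ if $\D u\in H^{\be,\be/2}$ and $u$ is $\frac{1+\be}2$-H\"older in $t$, uniformly in $x$.

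Besides the maximum principle and the solvability and interior regularity theory of the linear heat equation, we use four standard facts; see \cite[Theorem~6.17]{Lie96} and \cite[Theorems~8.17, 8.18, 9.11]{GT01}. Inequalities for second derivatives are meant in the sense of distributions.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $w\ge0$ is subcaloric in $Q_{R_1}$ and $R<R_1$, then $\sup_{Q_R}w\le C(n,R,R_1)\|w\|_{L^2(Q_{R_1})}$.
\item\label{L2} If $w\ge0$ and $|\Delta w|\le1$ in $B_{2r}$, then $\sup_{B_r}w\le C(\inf_{B_r}w+r^2)$.
\item\label{L3} If $|\Delta g|\le1$ in $B_d$, then the first-order Taylor polynomial $\ell$ of $g$ at $0$ satisfies
\[
\sup_{B_\rho}|g-\ell|\le C(\rho/d)^{3/2}\bigl(\osc_{B_d}g+d^2\bigr),\qquad 0<\rho\le d.
\]
\item\label{L4} (Schwarz reflection.) If $g$ is Lipschitz in $B_r$, odd in $x_n$, and $|\Delta g|\le1$ in $B_r^\pm$, then $|\Delta g|\le1$ in $B_r$.
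\end{enumerate}

\section{Signorini replacements}\label{sec:repl}

In this section $z_0=(x_0,t_0)$ is an arbitrary point of $\R^n\times\R$, and integrals are taken over $Q_1(z_0)$ unless indicated otherwise. Let $\Phi\in C^\infty(\R)$ be given by $\Phi=0$ on $[0,\infty)$ and $\Phi''(s)=e^{1/s}$ for $s<0$. Then
\[
0<\Phi(s)\le s^2/2\ \text{ for }s<0,\qquad \Phi'\le0,\qquad 0\le\Phi''\le1,\qquad \Phi'''\le0.
\]
For a smooth bounded function $p=p(x_n)\ge0$, we consider the penalized equation
\begin{equation}\label{eq:pen}
\pa_tv-\Delta v+p\,\Phi'(v)=0\quad\text{in }Q_1(z_0).
\end{equation}

\begin{lemma}\label{lem:pen}
Let $v$ be a smooth solution of \eqref{eq:pen}, and let $N^2=\int|\D v|^2+2p\,\Phi(v)$. Then for every $R<1$
\[
|\D v|+|\pa_tv|\le CN,\qquad \pa_{nn}v\le CN\qquad\text{in }Q_R(z_0),
\]
where $C=C(n,R)$ does not depend on $p$ or $z_0$.
\end{lemma}

\begin{proof}
Let $w$ be one of the functions $\pm\pa_tv$, $\pm\pa_iv$, $-\pa_{ii}v$, with $i<n$. Since $p$ depends only on $x_n$ and $\Phi'''\le0$, differentiating \eqref{eq:pen} gives
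\[
\pa_tw-\Delta w+p\,\Phi''(v)\,w\le0,
\]
with equality for the first derivatives. As $p\,\Phi''\ge0$, the function $\max\{w,0\}$ is subcaloric.

Let $\eta$ be a smooth cutoff that vanishes near the lateral boundary and the bottom of $Q_1(z_0)$. We multiply the equation for $\pa_iv$ by $\eta^2\pa_iv$, and \eqref{eq:pen} by $\eta^2\pa_tv$. Integrating by parts and dropping nonnegative terms on the left, we get
\begin{align*}
\int\eta^2|\D\pa_iv|^2&\le\int\eta\,\pa_t\eta\,(\pa_iv)^2-2\int\eta\,\pa_iv\,\D\eta\cdot\D\pa_iv,\\
\int\eta^2(\pa_tv)^2&\le\int\eta\,\pa_t\eta\,\bigl(|\D v|^2+2p\,\Phi(v)\bigr)-2\int\eta\,\pa_tv\,\D\eta\cdot\D v.
\end{align*}
By Young's inequality, both left-hand sides are at most $C(\eta)N^2$. Hence \ref{L1} shows that each $w$ is at most $CN$ in $Q_{(1+R)/2}(z_0)$. In the same cylinder,
\[
\pa_{nn}v=\pa_tv-\sum_{i<n}\pa_{ii}v+p\,\Phi'(v)\le CN.
\]

It remains to bound $\pa_nv$ at a point $(x,t)\in Q_R(z_0)$. Let $\delta=(1-R)/4$ and
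\[
q_\pm(y',s)=\frac{v(y',x_n\pm\delta,s)-v(y',x_n,s)}{\pm\delta},\qquad |y'-x'|<\delta,\quad t-\delta^2<s\le t.
\]
The mean value of $q_\pm$ is a mean value of $\pa_nv$ over a region of fixed size, so it is bounded by $CN$. So is the oscillation of $q_\pm$, by the bounds on $\pa_tv$ and $\pa_iv$, $i<n$. Thus $|q_\pm|\le CN$. Finally, $\pa_{nn}v\le CN$ gives $q_+(x',t)-CN\le\pa_nv(x,t)\le q_-(x',t)+CN$.
\end{proof}

The time slices of the replacement will belong to the following class.

\begin{definition}
For a ball $B\subset\R^n$ and $L\ge0$, let $\cS_L(B)$ be the set of Lipschitz functions $v$ in $B$ such that
\[
|\D v|\le L,\quad \pa_{nn}v\le L\ \text{ in }B,\qquad v\ge0\ \text{ on }B',\qquad |\Delta v|\le L\ \text{ in }B\setminus\Lambda,
\]
where $\Lambda=B'\cap\{v=0\}$. The \emph{free boundary} $\Gamma$ is the boundary of $\Lambda$ relative to $B'$.
\end{definition}

\begin{proposition}\label{prop:repl}
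Let $u\in W^{1,1}_2(Q_2(z_0))$ be nonnegative on $Q_2'(z_0)$, and let $0\le\om\le1/4$. Suppose that
\begin{equation}\label{eq:frozen}
\int(1-\om)|\D u|^2+2\pa_tu\,(u-v)\le(1+\om)\int|\D v|^2
\end{equation}
for all $v\in u+L^2(t_0-1,t_0;W^{1,2}_0(B_1(x_0)))$ with $v\ge0$ on $Q_1'(z_0)$. Put $D^2=\int|\D u|^2$. Then there is a function $v$ such that
\begin{gather}
\int|u-v|^2+|\D(u-v)|^2\le C\om D^2,\label{eq:close}\\
|\D v|+|\pa_tv|\le CD\ \text{ in }Q_{1/2}(z_0),\qquad v(\cdot,t_0)\in\cS_{CD}(B_{1/2}(x_0)).\label{eq:lip}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: Penalization.} Fix a nonzero $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1$, and let $p_k=k^2\chi(kx_n)$ for $k\ge1$. Since $\Phi'$ is Lipschitz, the linear theory and the contraction principle give a weak solution $v_k$ of \eqref{eq:pen}, with $p=p_k$, that equals $u$ on the parabolic boundary. This means that $\varphi_k=u-v_k$ lies in $L^2(W^{1,2}_0)$, has $\pa_t\varphi_k\in L^2(W^{-1,2})$, and vanishes at $t=t_0-1$. By interior regularity, $v_k$ is smooth in $Q_1(z_0)$. Let $N_k$ be the corresponding quantity in Lemma~\ref{lem:pen}.

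We test the equation with $2\varphi_k$ and use
\[
\int\pa_t\varphi_k\,\varphi_k\ge0,\qquad \Phi'(v_k)\varphi_k\le\Phi(u)-\Phi(v_k),\qquad
2\D v_k\cdot\D\varphi_k=|\D u|^2-|\D v_k|^2-|\D\varphi_k|^2,
\]
where the first integral is a duality pairing. The result is
\begin{equation}\label{eq:energy}
\int|\D\varphi_k|^2+N_k^2\le D^2+2\int\pa_tu\,\varphi_k+2\int p_k\Phi(u).
\end{equation}
The last term tends to zero. Indeed, $\min\{u,0\}$ vanishes on $Q_2'(z_0)$, so integration along vertical segments gives
\[
2\int p_k\Phi(u)\le k^2\int_{Q_1(z_0)\cap\{|x_n|<1/k\}}\min\{u,0\}^2\le\int_{Q_2(z_0)\cap\{|x_n|<1/k\}}|\pa_nu|^2.
\]

\medskip\noindent\emph{Step 2: The limit.} By \eqref{eq:energy} and the Poincar\'e inequality in $x$, the numbers $N_k$ are bounded and $\varphi_k$ is bounded in $L^2(W^{1,2}_0)$. Along a subsequence, $N_k\to N$ and $v_k\to v$ weakly in $W^{1,0}_2$. By Lemma~\ref{lem:pen}, we may also assume that $v_k\to v$ locally uniformly in $Q_1(z_0)$. If $v$ were negative at a point of $Q_1'(z_0)$, we would have $\int p_k\Phi(v_k)\ge ck$ for some $c>0$ and all large $k$, which is impossible. So $v$ is admissible in \eqref{eq:frozen}.

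Put $X=\int|\D(u-v)|^2$ and $Y=\int|\D v|^2$. Then $Y\le N^2$ and $Y\le2D^2+2X$. Letting $k\to\infty$ in \eqref{eq:energy} and applying \eqref{eq:frozen}, we find
\[
X+N^2\le D^2+2\int\pa_tu\,(u-v)\le Y+\om(D^2+Y).
\]
Thus $X\le\om(3D^2+2X)$, so that $X\le6\om D^2$. It follows that $Y\le5D^2$ and $N^2\le7D^2$. The Poincar\'e inequality in $x$ now gives \eqref{eq:close}, and the bounds of Lemma~\ref{lem:pen} pass to $v$ with $CD$ on the right.

Finally, let $K$ be a compact subset of $B_{1/2}(x_0)$ that misses the set $\Lambda$ of $v(\cdot,t_0)$. For large $k$, at each point of $K$ either $p_k=0$ or $v_k(\cdot,t_0)>0$. Hence $|\Delta v_k(\cdot,t_0)|=|\pa_tv_k(\cdot,t_0)|\le CN_k$ on $K$, and \eqref{eq:lip} follows.
\end{proof}

\section{Regularity of time slices}\label{sec:slice}

This section is purely elliptic. We begin with the growth at a free boundary point.

\begin{lemma}\label{lem:growth}
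There is $\g=\g(n)\in(0,1/2]$ such that if $v\in\cS_1(B_{1/4})$ is even in $x_n$ and $0\in\Gamma$, then $|v(x)|\le C|x|^{1+\g}$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
Consider the nondecreasing function
\[
m(r)=\sup_{B_r^+}\frac{-v(x)}{x_n},\qquad 0<r\le1/4.
\]
We have $m\le1$, since $v\ge0$ on $B_{1/4}'$ and $|\D v|\le1$. We also have $m\ge0$, since $v(0,s)-s^2/2$ is even, concave and zero at $s=0$, which gives $v(0,s)\le s^2/2$. Fix $r\le1/16$ and put
\[
\mu=m(4r),\qquad w=v+\mu|x_n|.
\]
Then $w\ge0$ in $B_{4r}$. We estimate $\sup_{B_r}w$ from both sides.

\medskip\noindent\emph{Step 1: Upper bound.} For $|x'|\le r$, the function $w(x',\cdot)$ is nonnegative on $[0,2r]$ and has second derivative at most $1$ in $(0,2r)$. Let $0<s<r$. Comparing this function with its chords over $[s,2r]$ and over $[0,r]$, we get
\[
\frac12\,w(x',s)-\frac{r^2}2\le w(x',r)\le\frac rs\,w(x',s)+\frac{r^2}2.
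\]
Since $|\Delta w|\le1$ in $B_{4r}^+$, a chain of Harnack inequalities \ref{L2} gives $\sup_Tw\le C(\inf_Tw+r^2)$ on the disc $T=\{|x'|\le r,\ x_n=r\}$. Therefore
\begin{equation}\label{eq:upper}
\sup_{B_r}w\le C\Bigl(r\inf_{B_r^+}\frac{w}{x_n}+r^2\Bigr)=Cr\bigl(\mu-m(r)+r\bigr).
\end{equation}

\medskip\noindent\emph{Step 2: Lower bound.} We claim that
\begin{equation}\label{eq:lower}
\sup_{B_r}w\ge\frac{\mu r}{n+1}-\frac{r^2}2.
\end{equation}
We may assume that the right-hand side is positive, that is, $a=\frac{\mu}{(n+1)r}>\frac12$. Then the polynomial $P(x)=a(|x'|^2-nx_n^2)$ has $\Delta P=-2a<-1$. As $0\in\Gamma$, there are points $y\in B_r'$ arbitrarily close to $0$ with $v(y)>0$. The function $v-P(\cdot-y)$ is subharmonic in $B_r\setminus\Lambda$, nonpositive on $\Lambda$, and positive at $y$. It is therefore positive somewhere on $\pa B_r$. Letting $y\to0$, we find $x\in\pa B_r$ with $v(x)\ge P(x)$, and so
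\[
w(x)\ge\frac{\mu r}{n+1}-\frac{\mu x_n^2}{r}+\mu|x_n|\ge\frac{\mu r}{n+1}.
\]

\medskip\noindent\emph{Step 3: Iteration.} By \eqref{eq:upper} and \eqref{eq:lower}, $\mu\le C_1(\mu-m(r)+r)$ for some $C_1=C_1(n)>1$. Equivalently,
\[
m(r)\le(1-1/C_1)\,m(4r)+r.
\]
Choose $\g\in(0,1/2]$ with $4^\g(1-1/C_1)<1$. Then $4^{j\g}m(4^{-j})$ stays bounded as $j\to\infty$, so $m(r)\le Cr^\g$. By \eqref{eq:upper},
\[
-r\,m(r)\le v\le w\le Cr^{1+\g}\quad\text{in }B_r.
\]
For $|x|\ge1/16$ the assertion follows from $v(0)=0$ and $|\D v|\le1$.
\end{proof}

\begin{proposition}\label{prop:slice}
Let $x_0\in\{x_n\ge0\}$ and $v\in\cS_L(B_{1/2}(x_0))$. For every $0<\rho\le1/2$ there is an affine function $\ell$ with $|v-\ell|\le CL\rho^{1+\g}$ in $B_\rho^+(x_0)$.
\end{proposition}

\begin{proof}
We may assume that $L=1$ and, by the Lipschitz bound, that $\rho<\kappa:=1/16$. If $B_\kappa(x_0)$ misses $\{x_n=0\}$, we apply \ref{L3} there. Otherwise $B=B_{7/16}((x_0',0))$ is contained in $B_{1/2}(x_0)$, and we split $v$ in $B$ into its odd and even parts in $x_n$. The odd part has the required approximation by \ref{L4} and \ref{L3}, and the even part belongs to $\cS_1(B)$. So we may assume that $v$ is even in $B$.

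Let $d=\min\{\kappa,\dist(x_0,\Gamma)\}$, with $d=\kappa$ if $\Gamma$ is empty. Then
\begin{equation}\label{eq:osc}
\osc_{B_r(x_0)}v\le Cr^{1+\g}\quad\text{for }d\le r\le\kappa.
\end{equation}
For $d=\kappa$ this is the Lipschitz bound. For $d<\kappa$ it follows from Lemma~\ref{lem:growth} at a point $y\in\Gamma$ nearest to $x_0$, because $B_r(x_0)\subset B_{2r}(y)\subset B_{1/4}(y)\subset B$.

If $\rho\ge d$, we take $\ell=v(x_0)$. If $\rho<d$, we note that the convex set $B_d'(x_0)$ misses $\Gamma$, so it is either disjoint from $\Lambda$ or contained in $\Lambda$. Put $g=v$ in the first case and $g=\sign(x_n)\,v$ in the second. In both cases $g=v$ in $B_d^+(x_0)$, while in $B_d(x_0)$ we have $\osc g\le2\osc v$ and, using \ref{L4} in the second case, $|\Delta g|\le1$. By \ref{L3} and \eqref{eq:osc},
\[
\sup_{B_\rho^+(x_0)}|v-\ell|\le C(\rho/d)^{3/2}d^{1+\g}\le C\rho^{1+\g}.\qedhere
\]
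\end{proof}

The function $v$ in Proposition~\ref{prop:repl} satisfies $|v(x,t)-v(x,t_0)|\le CD\theta^2$ in $Q_\theta(z_0)$ for $\theta\le1/2$. Applying Proposition~\ref{prop:slice} to $v(\cdot,t_0)$, we therefore obtain the following.

\begin{corollary}\label{cor:affine}
In Proposition~\ref{prop:repl}, suppose that $x_0\in\{x_n\ge0\}$. Then for every $0<\theta\le1/2$ there is an affine function $\ell$ with $|v-\ell|\le CD\theta^{1+\g}$ in $Q_\theta^+(z_0)$.
\end{corollary}

\section{Regularity of almost minimizers}\label{sec:reg}

From now on $\be=\al\g/(n+6)$, $0<R<1$ is fixed, and $G=Q_R^+\cup Q_R'$. Constants and small radii may depend on $n$, $\al$, $M$ and $R$.

\begin{proposition}\label{prop:camp}
Let $U$ be as in Theorem~\ref{mthm}. There is $\rho_0>0$ such that for all $z_0\in G$ and $0<\rho\le\rho_0$ we have $Q_\rho(z_0)\subset Q_1$ and
\begin{equation}\label{eq:camp}
\inf_\ell\Bigl(\fint_{Q_\rho^+(z_0)}|U-\ell|^2\Bigr)^{1/2}\le C\|\D U\|_{L^2(Q_1)}\,\rho^{1+\be}.
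\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: Comparison.} Write $A(z_0)=\mfa\mfa^T$, with $\mfa$ upper triangular with positive diagonal. The map $y\mapsto\mfa y$ preserves the thin space and each of its sides, and $\mfa(B_r)=A^{1/2}(z_0)(B_r)$. Put
\[
u(y,t)=U(\mfa y,t),\qquad \zeta=(\mfa^{-1}x_0,t_0).
\]
Then $F_r(z_0)$ corresponds to $Q_r(\zeta)$, and $\mean{A(z_0)\D U,\D U}$ to $|\D u|^2$. In $F_r(z_0)$ we have
\[
(1-Cr^\al)A(z_0)\le A\le(1+Cr^\al)A(z_0).
\]
Hence there is $r_0>0$ with $F_{2r_0}(z_0)\Subset Q_1$ such that, for $r\le r_0$, inequality \eqref{eq:alm} implies \eqref{eq:frozen} for $u$ in $Q_r(\zeta)$, with $\om=Cr^\al\le1/4$. Set
\[
D(r)=\Bigl(\fint_{Q_r(\zeta)}|\D u|^2\Bigr)^{1/2},\qquad
I(r)=\inf_\ell\Bigl(\fint_{Q_r^+(\zeta)}|u-\ell|^2\Bigr)^{1/2}.
\]
We apply Proposition~\ref{prop:repl} and Corollary~\ref{cor:affine} to $u(ry,r^2t)$ and scale back. This gives a function $v$ such that, for $0<\theta\le1/2$,
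\begin{gather*}
\fint_{Q_r(\zeta)}r^{-2}|u-v|^2+|\D(u-v)|^2\le Cr^\al D(r)^2,\\
\sup_{Q_{\theta r}(\zeta)}|\D v|\le CD(r),\qquad
\inf_\ell\sup_{Q_{\theta r}^+(\zeta)}|v-\ell|\le C\theta^{1+\g}rD(r).
\end{gather*}
Since $Q_{\theta r}^+(\zeta)$ fills at least half of $Q_{\theta r}(\zeta)$, the triangle inequality yields
\begin{align}
D(\theta r)&\le C_0\bigl(1+\theta^{-(n+2)/2}r^{\al/2}\bigr)D(r),\label{eq:D}\\
I(\theta r)&\le C_0\bigl(\theta^{1+\g}+\theta^{-(n+2)/2}r^{\al/2}\bigr)\,rD(r)\label{eq:I}
\end{align}
for all $0<r\le r_0$ and $0<\theta\le1/2$.

\medskip\noindent\emph{Step 2: Growth of the Dirichlet integral.} Let $\delta=\al/(n+5)$ and $\e=\delta\g-(1+\delta)\be$. Then $\e>0$, because $\delta\g/(1+\delta)=\al\g/(n+5+\al)>\be$. Fix $\theta\le1/2$ with $\theta^{-\e}\ge2C_0$, and then $r_1\le r_0$ with $\theta^{-(n+2)/2}r_1^{\al/2}\le1$. By \eqref{eq:D}, $D(\theta^jr_1)\le\theta^{-j\e}D(r_1)$ for all $j\ge0$. As $r^{n+2}D(r)^2$ is nondecreasing, it follows that
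\begin{equation}\label{eq:morrey}
D(r)\le Cr^{-\e}\|\D U\|_{L^2(Q_1)},\qquad 0<r\le r_1.
\end{equation}

\medskip\noindent\emph{Step 3: Affine approximation.} Given a small $\rho$, define $r$ by $\rho=r^{1+\delta}$, and use \eqref{eq:I} with $\theta=r^\delta$. For this choice $\theta^{-(n+2)/2}r^{\al/2}=\theta^{3/2}\le\theta^{1+\g}$, so \eqref{eq:morrey} gives
\[
I(\rho)\le2C_0\,\rho\,\theta^\g D(r)\le C\rho\,r^{\delta\g-\e}\|\D U\|_{L^2(Q_1)}=C\rho^{1+\be}\|\D U\|_{L^2(Q_1)}.
\]
Since $Q^+_{\rho/\sqrt M}(z_0)\subset F_\rho^+(z_0)$ and the two sets have comparable measure, \eqref{eq:camp} follows.
\end{proof}

What is left is Campanato's argument \cite{Cam64}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{mthm}]
Normalize $\|U\|_{W^{1,0}_2(Q_1)}\le1$, and let $z=(x,t)\in G$. Since $B_\rho^+(x)$ contains a ball of radius $\rho/2$, every affine function satisfies
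\begin{equation}\label{eq:norms}
|\ell(x)|+\rho|\D\ell|\le C\Bigl(\fint_{Q_\rho^+(z)}\ell^2\Bigr)^{1/2}.
\end{equation}
Let $\ell_j$ attain the infimum in \eqref{eq:camp} for the center $z$ and the radius $2^{-j}\rho_0$. Applying \eqref{eq:norms} to $\ell_0$ and to each $\ell_{j+1}-\ell_j$, and summing the geometric series, we see that $\ell_j$ converges to an affine function $\ell_z$ with
\begin{equation}\label{eq:taylor}
|\ell_z(x)|+|\D\ell_z|\le C,\qquad
\Bigl(\fint_{Q_\rho^+(z)}|U-\ell_z|^2\Bigr)^{1/2}\le C\rho^{1+\be},\quad 0<\rho\le\rho_0.
\end{equation}
In particular $U(z)=\ell_z(x)$ at Lebesgue points, and we take this as the definition of $U$ on $G$.

Let $w=(y,s)\in G$ with $s\le t$ and $0<\rho=\|z-w\|\le\rho_0/2$. Then $Q_\rho^+(w)\subset Q_{2\rho}^+(z)$. By \eqref{eq:taylor}, and by \eqref{eq:norms} at $w$ for the function $\ell_w-\ell_z$,
\[
|U(w)-\ell_z(y)|+\rho\,|\D\ell_w-\D\ell_z|\le C\rho^{1+\be}.
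\]
The case $s=t$ shows that $\D U(z)=\D\ell_z$, and so the second term is the H\"older estimate for $\D U$. The case $y=x$ gives $|U(x,s)-U(x,t)|\le C|t-s|^{(1+\be)/2}$. Points at distance greater than $\rho_0/2$ are covered by the first bound in \eqref{eq:taylor}.

This proves \eqref{eq:main} on the upper side. The reflection $x_n\mapsto-x_n$ preserves the hypotheses, so \eqref{eq:main} holds on the lower side too, and (2) follows. The two one-sided limits of $U$ on $Q_R'$ agree, since both are the trace of $U\in W^{1,1}_2(Q_1)$. Hence $U\in H^{1,1/2}(Q_R)$, which gives (1).
\end{proof}

\begin{remark}\label{rem:exp}
The proof in \cite{JP23} produces the explicit exponent $\frac{\al}{4(2n+4+\al)}$. It relies on the estimate
\[
\|v\|_{H^{3/2,3/4}(Q_{1/2}^\pm\cup Q_{1/2}')}\le C(n)\|v\|_{L^2(Q_1)}
\]
for solutions of \eqref{eq:sig}, which comes from \cite[Theorem~9.1]{DGPT17} and \cite[Theorem~1]{BDGP20}. The same estimate can be used here in place of Section~\ref{sec:slice}.

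Indeed, the function $v$ in Proposition~\ref{prop:repl} is Lipschitz and solves \eqref{eq:sig} in $Q_{1/2}(z_0)$, because $-p_k\Phi'(v_k)$ is nonnegative and eventually vanishes near any point outside $\{v=0\}'$. If $v$ has no zero on $Q_{1/16}'(z_0)$, it is caloric in $Q_{1/16}(z_0)$, and we apply interior estimates to $v-v(z_0)$. Otherwise $|v|\le CD$ in $Q_{1/2}(z_0)$ by \eqref{eq:lip}, and we apply the estimate above in the cylinder of radius $7/16$ centered at $(x_0',0,t_0)$. In both cases Corollary~\ref{cor:affine} holds with $\g=1/2$. Section~\ref{sec:reg} then gives Theorem~\ref{mthm} with
\[
\be=\frac{\al}{2n+12}>\frac{\al}{4(2n+4+\al)}.
\]
\end{remark}

\end{document}
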